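\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bg}{{\bf g}}
\newcommand{\dd}{{\bf D}}
\newcommand{\rr}{{\bf R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kep}{\epsilon}
\newcommand{\kepb}{\overline{\epsilon}}
\newcommand{\db}{\overline{\delta}}
\newcommand{\lb}{\underline{L}}
\newcommand{\trc}{\mathrm{tr}\chi}
\newcommand{\hch}{\widehat{\chi}}
\newcommand{\chb}{\underline{\chi}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\newcommand{\divb}{\mbox{$\mathrm{div} \mkern-13mu /$\,\,}}
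\newcommand{\curlb}{\mbox{$\mathrm{curl} \mkern-13mu /$\,\,}}
\newcommand{\Hu}{\mathcal{H}_u}
\newcommand{\Sit}{\Sigma_t}
\newcommand{\ptu}{P_{t,u}}
\newcommand{\pou}{P_{0,u}}
\newcommand{\tx}[2]{L^{#1}_tL^{#2}_{x'}}
\newcommand{\xt}[2]{L^{#1}_{x'}L^{#2}_t}
\newcommand{\no}{\mathcal{N}_1}
\newcommand{\noo}{\mathcal{N}_2}
\newcommand{\pr}{\partial}
\newcommand{\po}{\partial_\omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{center}
\Large{\bf Space-time regularity of the phase on a rough background: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

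{\bf Abstract.} We give a short proof of Szeftel's theorem on the space-time regularity of solutions to the eikonal equation in a vacuum space-time whose curvature is small in $L^2$. The existing proofs of results of this type rely on Besov spaces on the sections of the null hypersurfaces. We view each Ricci coefficient instead as a function of the null generator, with values in a Sobolev space of the time variable, and we measure it in a Lorentz space. The Hodge systems then become small perturbations of the Cauchy--Riemann equation, and the sharp trace theorem follows from H\"older's inequality. The proof uses no Littlewood--Paley theory, no null Bianchi equation, no bound on the Gauss curvature and no harmonic coordinates.

\section{Introduction}

Let $(\mathcal M,\bg)$ be a four dimensional solution of the Einstein vacuum equations $\rr_{\alpha\beta}=0$, foliated by maximal hypersurfaces $\Sit$. By the bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS}, its time of existence is controlled by the initial $L^2$ norm of the curvature and the initial volume radius. The proof represents solutions of $\square_{\bg}\phi=0$ by the parametrix
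$$\int_{\mathbb S^2}\int_0^{\infty}e^{i\lambda u(t,x,\omega)}f(\lambda\omega)\lambda^2\,d\lambda\, d\omega,\qquad \bg^{\alpha\beta}\pr_\alpha u\,\pr_\beta u=0.$$
One must therefore control the phase $u$ using only $L^2$ bounds on the curvature. The basic result is Theorem 2.18 of Szeftel \cite{param3}. It states that the level hypersurfaces $\Hu$ of $u$ remain regular up to $t=1$, that their expansion $\trc$ is bounded, and that the Ricci coefficients have one derivative in $L^2(\Hu)$. Our purpose is to give a simpler proof of this theorem, which is Theorem \ref{th:main} below. The further results of \cite{param3}, on second order transversal derivatives and on derivatives in $\omega$, build on it and are not discussed here.

The difficulty is a logarithmic one. To bound $\trc$ one needs the $L^2$ norm of the shear $\hch$ along every generator, and $H^1(\Hu)$ just fails to control this trace norm. Klainerman and Rodnianski \cite{FLUX,LP,STT} overcame this for the geodesic foliation. They showed, using the Bianchi equations, that $\nabb\hch$ is a derivative along the generators of an $H^1$ tensor up to a better error. They then exploited this structure through sharp trace theorems in Besov spaces built from the heat flow. Wang \cite{Wang} treated null cones with a time foliation. The proof in \cite{param3} imports the results of \cite{FLUX,LP,STT} and compares the two foliations. The main simplification so far is due to Shao \cite{Shao}, who reduced the Besov product estimates to Euclidean ones by means of parallel frames, and obtained the Besov elliptic estimates by a conformal renormalization. His framework is used in \cite{AS,CG}.

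The present proof rests on three observations.
{\em\begin{enumerate}
\item[{\bf A}] The Besov spaces can be replaced by $\cX=L^{3,2}_{x'}H^{-1/3}_t+L^{2,1}_{x'}L^2_t$, where $x'\in\R^2$ labels the generators. This norm contains no derivative in $x'$. It is stable under multiplication by $L^\infty_{x'}H^1_t$, which is exactly the regularity of the metric given by the trace norm of $\chi$. Hence the Hodge systems can be solved in $\cX$ without any commutator.
\item[{\bf B}] In a maximal foliation both null second fundamental forms lie in $H^1(\Hu)$. One can then eliminate the curvature between the null structure equations, and the Bianchi equations are not needed.
\item[{\bf C}] All the estimates for the lapse follow from one inequality on $\Sit$, whose proof uses only the Sobolev and Bochner inequalities.
\end{enumerate}}

Several ideas are taken from earlier work. The coupling of transport equations with Hodge systems, and the derivation of the trace estimate from a bilinear estimate, come from \cite{FLUX,STT}. The use of a parallel frame with connection in $L^4$ comes from \cite{Shao}. The treatment of $\db$ through the transport equation for the gradient of the null lapse is in \cite{Wang}. Section \ref{sec:kH} is a covariant form of the div-curl argument of \cite{param3}. Lemma \ref{lem:hodge} is the classical perturbation argument for the Beltrami equation \cite{Ahlfors}, and the use of $L^{2,1}$ to reach $L^\infty$ is familiar from the theory of harmonic maps \cite{Helein}. Because of {\bf B}, we do not reprove the theorem of \cite{FLUX}, which involves no time foliation.

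Section \ref{sec:main} recalls the geometry and states the theorem. Section \ref{sec:calc} contains the calculus inequalities, and section \ref{sec:proof} the proof. The appendix checks our list of initial bounds for the phase prescribed in \cite{param3}.

\section{Main result}\label{sec:main}

The notation is that of \cite{param3}. The identities quoted without proof are the standard ones of \cite{ChKl}.

\subsection{Maximal foliation on $\mathcal M$}

Let $T$ be the future unit normal to $\Sit$ and $n=T(t)^{-1}$ the lapse. Let $g$, $\nabla$, $R$, $\Ric$ be the metric, connection, curvature and Ricci tensor of $\Sit$. For $X$ tangent to $\Sit$,
$$\dd_XT=-k(X),\qquad \dd_TT=\fa:=\nabla\log n .$$
A dot denotes the Lie derivative along $nT$. We have
\begin{gather}
\mathrm{Tr}\,k=0,\qquad \nabla^ik_{ij}=0,\qquad \Delta n=|k|^2n,\qquad \Ric_{ij}=k_{il}k^l_j+\rr_{iTjT},\label{max1}\\
\dot g=-2nk,\qquad (k^i_j)^{\textstyle\cdot}=-\nabla^i\nabla_jn+n\Ric^i_j.\label{max2}
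\end{gather}

\subsection{Geometry of the foliation generated by $u$}

The parameter $\omega$ is fixed, and all constants are independent of it. Let $u$ solve $T(u)=|\nabla u|$, let $\ptu=\Sit\cap\Hu$, and set
$$b=|\nabla u|^{-1},\qquad N=-b\nabla u,\qquad L=T+N,\qquad \lb=T-N.$$
The vector field $b^{-1}L$ is geodesic. We write $\gamma$ and $\nabb$ for the metric and connection of $\ptu$, and $\nabb_X$ for the projection of $\dd_X$ on $\ptu$. In an orthonormal frame $(e_1,e_2)$ of $\ptu$, let
\begin{gather*}
\delta=k_{NN},\qquad \kep_A=k_{AN},\qquad \eta_{AB}=k_{AB},\qquad \theta_{AB}=g(\nabla_AN,e_B),\\
\chi=\theta-\eta,\qquad \chb=-\theta-\eta,\qquad \zeta=\kep+\nabb\log b,\\
\db=\delta-N\log n,\qquad \kepb=\kep-\nabb\log n .
\end{gather*}
A hat denotes the traceless part. The Ricci equations are
\begin{equation}\label{ricci}
\begin{aligned}
&\dd_AL=\chi_{AB}e_B-\kep_AL,&&\dd_LL=-\db L,&&\dd_NL=-\zeta-\delta L,\\
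&\dd_Le_A=\nabb_Le_A-\kepb_AL,&&\dd_LN=\kepb-\db T,&&\nabla_NN=-\nabb\log b .
\end{aligned}
\end{equation}
We sort the components in the frame $(e_1,e_2,N)$ into three nested families:
$$\sG=(\chi,\zeta,\kepb,\db),\qquad \sA=(\sG,\fa),\qquad \sB=(\sA,\eta).$$
Thus $\delta$, $\kep$, $\nabb\log b$ are linear in $\sA$, while $k$, $\theta$, $\chb$ are linear in $\sB$. The symbol $\sA\sB$ stands for a bilinear expression with constant coefficients. Only $\sA$ will be bounded in the trace norm, so it matters that $\eta\cdot\eta$ is not of the form $\sA\sB$.

\subsection{Null structure equations}

The null curvature components are
\begin{gather*}
\alpha_{AB}=\rr(L,e_A,L,e_B),\quad \beta_A=\tfrac12\rr(e_A,L,\lb,L),\quad \underline\beta_A=\tfrac12\rr(e_A,\lb,\lb,L),\\
\rho=\tfrac14\rr(\lb,L,\lb,L),\qquad \sigma=\tfrac14{}^\star\rr(\lb,L,\lb,L).
\end{gather*}
We denote this list by $\rr_{\mathcal H}$. It determines $\rr(X,Y,\cdot,\cdot)$ for all $X,Y$ tangent to $\Hu$. With $\sym$ the symmetric part, we have \cite[Chapter 7]{ChKl}
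\begin{align}
L\log b&=-\db,\label{Lb}\\
\nabb_L\chi&=-\chi\cdot\chi-\db\chi-\alpha,\qquad L\trc=-|\chi|^2-\db\,\trc,\label{Lchi}\\
\nabb_L\zeta&=-\chi\cdot(\zeta+\kepb)-\beta,\label{Lzeta}\\
\divb\hch&=\tfrac12\nabb\trc+\tfrac12\trc\,\kep-\hch\cdot\kep-\beta,\label{codazzi}\\
\nabb_L\chb&=-2\sym\nabb\kepb+\rho\gamma+2\kepb\otimes\kepb+\db\chb-\sym(\chi\cdot\chb),\label{Lchib}\\
\nabb_{\lb}\chi&=2\sym\nabb\zeta+\rho\gamma+2\zeta\otimes\zeta+(\delta+N\log n)\chi-\sym(\chi\cdot\chb).\label{Lbchi}
\end{align}

\begin{lemma}
The normal derivatives of $\chi$ and $\db$ satisfy
\begin{align}
\nabb_N\chi&=\nabb_L\theta-\sym\nabb(\zeta+\kepb)+\sA\sB,\label{Nchi}\\
N\db&=-\divb\kepb+\sA\sB.\label{Ndelta}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{Nchi}, eliminate $\rho$ between \eqref{Lchib} and \eqref{Lbchi}, and use $2N=L-\lb$ and $2\theta=\chi-\chb$. For \eqref{Ndelta}, take the divergence on $\Sit$ of the identity $\db N+\kepb=k(N)-\fa$. By \eqref{max1} this gives
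$$N\db+\divb\kepb+\db\,\mathrm{tr}\theta+\kepb\cdot\nabb\log b=\eta\cdot\theta-\kep\cdot\nabb\log b-|k|^2+|\fa|^2 .$$
The terms $|\eta|^2$ in $\eta\cdot\theta$ and $|k|^2$ cancel.
\end{proof}

\subsection{Commutation formulas}

From now on the frame is transported by $\nabb_Le_A=0$. Then
\begin{equation}\label{comm}
[nL,e_A]=-n\chi_{AB}e_B,\qquad [nL,bN]=nb(\zeta+\kepb).
\end{equation}
Indeed, both commutators annihilate $t$ and $u$, so they are tangent to $\ptu$, and their tangential parts are read off from \eqref{ricci}.

\subsection{Assumptions on $\rr$ and $u_{|\Sigma_0}$}\label{sec:ass}

As in \cite{param3}, the theorem is an a priori estimate in a smooth asymptotically flat space-time. To fix ideas, let $\mathcal M=[0,1]\times\R^3_y$, let $\bg$ differ from the Minkowski metric by $O(|y|^{-1})$, and let all its derivatives be $O(|y|^{-2})$. The initial coordinates and frames below are smooth, and the derivatives of $du$, $dx'$, $e_A$ are also $O(|y|^{-2})$. These qualitative conditions make our norms finite and justify integrations by parts and continuity arguments. Any other decay with this effect would do, and their constants enter no estimate.

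The quantitative assumptions on the space-time are
\begin{equation}\label{curv}
\sup_t\norm{\rr}_{L^2(\Sit)}\le\ep,\qquad \sup_u\norm{\rr_{\mathcal H}}_{L^2(\Hu)}\le\ep,\qquad \norm{k}_{L^2(\Sigma_0)}\le\ep,
\end{equation}
where the flux is taken over any time interval $[0,\tau]\subset[0,1]$ on which $u$ is smooth.

In \cite{param3}, $u$ is prescribed on $\Sigma_0$ to be the phase constructed in \cite{param1}. We use only the following properties of that phase (see the appendix).
\begin{enumerate}
\item[{\bf I1}] There are global coordinates $(u,x')\in\R\times\R^2$ on $\Sigma_0$ in which $|g_{ij}-\delta_{ij}|\les\ep$. In particular $|b-1|\les\ep$.
\item[{\bf I2}] Each $\pou$ has an orthonormal frame with $\norm{\nabb e_A}_{L^2\cap L^4(\pou)}\les\ep$.
\item[{\bf I3}] On each $\pou$,
$$\norm{\trc}_{L^\infty}+\norm{\nabla\trc}_{L^2\cap L^4}+\norm{\nabla b}_{L^2\cap L^4}+\norm{\theta}_{L^2}+\norm{b-1}_{L^2}\les\ep .$$
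\end{enumerate}
The last term in {\bf I3} is used only to bound $\norm{b-1}_{L^2(\Hu)}$.

\subsection{Statement of the theorem}

We transport $x'$ along the generators, so that $(t,x')$ are coordinates on $\Hu$ and $\pr_t=nL$. In a mixed norm the rightmost norm is taken first. For instance, the trace norm is
$$\norm{F}^2_{\xt{\infty}{2}}=\sup_{x'}\int_0^1|F(t,x')|^2dt .$$
All norms in the following statement are on $\Hu$, and
\begin{align*}
\no(F)&=\norm{F}_{L^2}+\norm{\nabb F}_{L^2}+\norm{\nabb_LF}_{L^2},\\
\noo(F)&=\no(F)+\norm{\nabb^2F}_{L^2}+\norm{\nabb\nabb_LF}_{L^2}.
\end{align*}

\begin{theorem}[Theorem 2.18 in \cite{param3}]\label{th:main}
Under the assumptions of section \ref{sec:ass}, with $\ep$ small enough, the null geodesics generating the hypersurfaces $\Hu$ form no caustics and do not meet each other for $0\le t\le1$. Moreover, uniformly in $u$,
\begin{align}
\norm{n-1}_{L^\infty}+\norm{\nabla n}_{L^\infty}+\norm{(\nabla n,\nabla^2n,\nabla T(n))}_{\tx{\infty}{2}}&\les\ep,\label{estn}\\
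\no(\delta,\kep,\eta)+\norm{(\nabb_{\lb}\kep,\lb\delta)}_{L^2}+\norm{(\kepb,\db)}_{\xt{\infty}{2}}&\les\ep,\label{estk}\\
\norm{b-1}_{L^\infty}+\noo(b-1)+\norm{\lb b}_{\xt{2}{\infty}}+\norm{\lb b}_{\tx{\infty}{4}}&\les\ep,\label{estb}\\
\norm{\trc}_{L^\infty}+\norm{(\nabb\trc,\lb\trc)}_{\xt{2}{\infty}}&\les\ep,\label{esttrc}\\
\norm{\hch}_{\xt{\infty}{2}}+\norm{\hch}_{\xt{2}{\infty}}+\no(\hch)+\norm{\nabb_{\lb}\hch}_{L^2}&\les\ep,\label{esthch}\\
\norm{\zeta}_{\xt{\infty}{2}}+\norm{\zeta}_{\xt{2}{\infty}}+\no(\zeta)&\les\ep.\label{estzeta}
\end{align}
\end{theorem}

\begin{remark}
For $\hch$ and $\zeta$, the statement in \cite{param3} displays the norm $\xt{2}{\infty}$, while the rest of that paper also uses $\xt{\infty}{2}$. We prove both. The quantity written $\noo(b)$ there is $\noo(b-1)$.
\end{remark}

\section{Calculus inequalities on $\Hu$ and $\Sit$}\label{sec:calc}

We use the following classical facts on the Lorentz spaces $L^{p,q}$ \cite{ONeil,BL}.
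\begin{enumerate}
\item[(L1)] $L^2\cap L^4\subset L^{3,2}$, and $\norm{fh}_{L^{2,1}}\les\norm{f}_{L^{6,2}}\norm{h}_{L^{3,2}}$.
\item[(L2)] For $0<s<d/2$, convolution with $|x|^{s-d}$ maps $L^2(\R^d)$ to $L^{p,2}(\R^d)$, where $\frac1p=\frac12-\frac sd$. In particular $H^1(\R^3)\subset L^{6,2}\cap L^{3,2}$.
\item[(L3)] $\norm{\varphi}_{L^\infty(\R^2)}\les\norm{\nabla\varphi}_{L^{2,1}}$ if $\varphi$ tends to zero at infinity, since $|x|^{-1}\in L^{2,\infty}(\R^2)$.
\item[(L4)] The Beurling transform $S$, defined by $S\pr_{\bar z}=\pr_z$, is bounded on $L^p(\R^2)$ for $1<p<\infty$. Hence it is bounded on $L^p(\R^2;E)$ for any Hilbert space $E$, and on $L^{p,q}(\R^2;E)$ by real interpolation.
\end{enumerate}
We also use the following properties of the Sobolev spaces $H^s_t=H^s(0,1)$ \cite[Chapter 1]{LM}.
\begin{enumerate}
\item[(S1)] $H^{-1/3}_t$ is the dual of $H^{1/3}_t$, and $\pr_t$ maps $H^{2/3}_t$ to $H^{-1/3}_t$.
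\item[(S2)] Multiplication by the indicator function of an interval is bounded on $H^{1/3}_t$, uniformly in the interval.
\item[(S3)] Multiplication by a function in $H^1_t$ is bounded on $L^2_t$ and on $H^{\pm1/3}_t$.
\end{enumerate}

\subsection{Calculus inequalities on $\Hu$}

This section and the next one are Euclidean. The functions are complex valued, defined on $[0,1]\times\R^2$, and decay like $|x'|^{-2}$ together with their derivatives, except for the coefficients $c,p,q$. We write $\pr'=(\pr_1,\pr_2)$ and $H^1=H^1([0,1]\times\R^2)$.

\begin{lemma}\label{lem:emb}
We have
$$\norm{f}_{\xt{2}{\infty}}+\norm{f}_{\xt{4}{\infty}}+\norm{f}_{L^{6,2}_{x'}H^{1/3}_t}+\norm{f}_{L^{3,2}_{x'}H^{2/3}_t}\les\norm{f}_{H^1}.$$
\end{lemma}

\begin{proof}
For $p=2,4$, integrate in $x'$ the inequality
$$\sup_t|f|^p\le\int_0^1\big(|f|^p+p|f|^{p-1}|\pr_tf|\big)dt$$
and use $H^1\subset L^2\cap L^6$. Next, let $0<s<1$ and $h=|\pr'|^{1-s}f$. Extending $f$ to $H^1(\R^3)$ and using Plancherel's theorem, we get $\norm{h}_{L^2_{x'}H^s_t}\les\norm{f}_{H^1}$. Since $f$ is a constant multiple of $|x'|^{-1-s}*h$, we have pointwise in $x'$
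$$\norm{f}_{H^s_t}\les|x'|^{-1-s}*\norm{h}_{H^s_t}.$$
By (L2), $\norm{f}_{L^{2/s,2}_{x'}H^s_t}\les\norm{f}_{H^1}$. Take $s=1/3$ and $s=2/3$.
\end{proof}

Define
\begin{align*}
\norm{F}_{\cX}&=\inf_{F=F_1+F_2}\Big(\norm{F_1}_{L^{3,2}_{x'}H^{-1/3}_t}+\norm{F_2}_{L^{2,1}_{x'}L^2_t}\Big),\\
\norm{F}_{\cY}&=\Big\|\int_0^tF\Big\|_{\tx{\infty}{4}},\qquad \norm{c}_{\cA}=\norm{c}_{L^\infty}+\norm{\pr_tc}_{\xt{\infty}{2}} .
\end{align*}
The space $\cA$ is an algebra. The norm $\cY$ is needed only for the last term in \eqref{estb}.

\begin{lemma}\label{lem:Z}
Let $\cZ$ be any of the norms $L^2$, $\cX$, $\cY$. Then
\begin{align}
\norm{cF}_{\cZ}&\les\norm{c}_{\cA}\norm{F}_{\cZ},&\norm{SF}_{\cZ}&\les\norm{F}_{\cZ},\label{Z1}\\
\norm{\pr_tf}_{\cZ}&\les\norm{f}_{H^1},&\norm{F}_{\cZ}&\les\norm{F}_{L^2}+\norm{F}_{\xt{4}{2}}.\label{Z2}
\end{align}
\end{lemma}

\begin{proof}
For $L^2$ this is clear. For $\cX$, \eqref{Z1} follows from (S3) and (L4), and \eqref{Z2} follows from (S1), Lemma \ref{lem:emb} and (L1). For $\cY$, let $V=\int_0^tF$. Then $\int_0^tcF=cV-\int_0^tV\pr_tc$, and the last term is bounded in $L^4_{x'}$ by $\norm{c}_{\cA}\norm{V}_{\xt{4}{2}}\le\norm{c}_{\cA}\norm{V}_{\tx{\infty}{4}}$. The other three bounds follow from (L4), Lemma \ref{lem:emb} and the Cauchy--Schwarz inequality.
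\end{proof}

The next proposition replaces the sharp trace theorems of \cite{STT}.

\begin{proposition}\label{prop:trace}
We have
\begin{align}
\Big\|\int_0^tfF\Big\|_{L^{2,1}_{x'}L^\infty_t}&\les\big(\norm{f}_{H^1}+\norm{f}_{\xt{\infty}{2}}\big)\norm{F}_{\cX},\label{bil}\\
\norm{f}_{\xt{\infty}{2}}&\les\norm{f}_{H^1}+\norm{\pr'f}_{\cX}.\label{trace}
\end{align}
\end{proposition}

\begin{proof}
Let $F=F_1+F_2$. For fixed $x'$, (S1) and (S2) give
$$\sup_t\Big|\int_0^tfF\Big|\les\norm{f}_{H^{1/3}_t}\norm{F_1}_{H^{-1/3}_t}+\norm{f}_{L^2_t}\norm{F_2}_{L^2_t}.$$
Now \eqref{bil} follows from (L1) and Lemma \ref{lem:emb}. Applying (L3) to $\int_0^1|f|^2dt$, and then \eqref{bil}, we find
$$\norm{f}^2_{\xt{\infty}{2}}\les\Big\|\int_0^1\bar f\,\pr'f\Big\|_{L^{2,1}}\les\big(\norm{f}_{H^1}+\norm{f}_{\xt{\infty}{2}}\big)\norm{\pr'f}_{\cX},$$
which implies \eqref{trace}.
\end{proof}

\begin{remark}
The symmetric choice of $H^{1/2}_t$ for both factors would fail because of (S2). This is the reason for the exponents $1/3$ and $2/3$.
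\end{remark}

\subsection{Hodge systems}

\begin{lemma}\label{lem:hodge}
Let $z=x^1+ix^2$ and $\fd=p\,\pr_{\bar z}+q\,\pr_z$, where $\norm{p^{-1}}_{\cA}\les1$ and $\norm{q}_{\cA}$ is small enough. Then, for $\cZ=L^2,\cX,\cY$,
$$\norm{\pr'f}_{\cZ}\les\norm{\fd f}_{\cZ},\qquad \norm{\pr'f}_{\cZ}\les\norm{\bar\fd f}_{\cZ}.$$
\end{lemma}

\begin{proof}
We have $\pr_{\bar z}f=p^{-1}\fd f-p^{-1}q\,S\pr_{\bar z}f$. By \eqref{Z1} the last term can be absorbed, and $\pr_zf=S\pr_{\bar z}f$ is then bounded as well. For $\bar\fd$, apply the result to $\bar f$.
\end{proof}

\subsection{Calculus inequalities on $\Sit$}\label{sec:calcS}

Assume that $\Sit$ has global coordinates $(u,x')$ in which $g$ is equivalent to the Euclidean metric, with universal constants. We write $\norm{\cdot}_p$ for the norm of $L^p(\Sit)$. The Euclidean Sobolev, Gagliardo--Nirenberg and trace inequalities, applied to $|F|$ and $|\nabla F|$, give for any tensor $F$ decaying at infinity
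\begin{gather}
\norm{F}_6\les\norm{\nabla F}_2,\qquad \norm{F}_\infty^2\les\norm{F}_6\norm{\nabla F}_6\les\norm{\nabla F}_2\norm{\nabla^2F}_2,\label{sob}\\
\norm{F}_{L^4(\ptu)}\les\norm{\nabla F}_2,\qquad\norm{F}^2_{L^2(\ptu)}\les\norm{F}_2\norm{\nabla F}_2.\label{trS}
\end{gather}

\begin{lemma}\label{lem:lap}
Assume moreover that $\norm{R}_2\les1$. Let $F\in L^6(\Sit)$ be a tensor with $\nabla F\in L^2(\Sit)$, and suppose that $|\Delta F|\le vw$ for some functions $v,w\ge0$. Then
$$[F]:=\norm{F}_\infty+\norm{\nabla F}_2+\sup_u\norm{\nabla F}_{L^2(\ptu)}\les\norm{v}_2\norm{w}_{H^1(\Sit)} .$$
\end{lemma}

\begin{proof}
For a tensor $f\in L^{6/5}\cap L^2$, let $U\in L^6$ be the solution of $\Delta U=f$ given by the Lax--Milgram theorem. It satisfies $\norm{\nabla U}_2\les\norm{f}_{6/5}$. Integrating by parts twice and using \eqref{sob}, we get
\begin{align*}
\norm{\nabla^2U}^2_2&\les\norm{f}^2_2+\norm{R}_2\big(\norm{\nabla U}_4^2+\norm{U}_\infty\norm{\nabla^2U}_2\big)\\
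&\les\norm{f}_2^2+\norm{\nabla U}_2^{1/2}\norm{\nabla^2U}_2^{3/2}.
\end{align*}
Hence $\norm{\nabla^2U}_2\les\norm{f}_2+\norm{f}_{6/5}$. By \eqref{sob} and \eqref{trS},
\begin{equation}\label{atom}
[\Delta^{-1}f]\les\norm{f}_{6/5}^{1/2}\norm{f}_2^{1/2}+\norm{f}_{6/5}.
\end{equation}
For $j\in\mathbb Z$, let $E_j=\{2^j<w\le2^{j+1}\}$, $f_j=1_{E_j}\Delta F$ and $v_j=\norm{v}_{L^2(E_j)}$. Then $\norm{f_j}_2\les2^jv_j$ and $\norm{f_j}_{6/5}\les2^j|E_j|^{1/3}v_j$. Therefore
$$\sum_j[\Delta^{-1}f_j]\les\sum_jv_j\,2^j\big(|E_j|^{1/6}+|E_j|^{1/3}\big)\les\norm{v}_2\big(\norm{w}_{L^{6,2}}+\norm{w}_{L^{3,2}}\big).$$
By uniqueness $F=\sum_j\Delta^{-1}f_j$, and (L2) completes the proof.
\end{proof}

\section{Regularity with respect to $(t,x)$}\label{sec:proof}

We now prove Theorem \ref{th:main}. For $y\in\Sigma_0$, let $\Phi_t(y)$ be the point of $\Sit$ on the null geodesic leaving $y$ in the direction $L$. Call $\tau\in[0,1]$ \emph{regular} if the maps $\Phi_t:\Sigma_0\to\Sit$, $t\le\tau$, are diffeomorphisms with uniformly bounded inverse differentials. In that case $u$ is smooth for $t\le\tau$, and we set
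$$\Theta(\tau)=\sup_{y\in\Sigma_0}\Big(\tau\int_0^\tau|\sA(\Phi_t(y))|^2dt\Big)^{1/2}.$$
Our only bootstrap assumption is
\begin{equation}\label{boot}
\tau\text{ is regular and }\Theta(\tau)\le\kappa,
\end{equation}
where $\kappa$ is a small universal constant and $\ep\ll\kappa$. Implicit constants do not depend on $\kappa$ or $\tau$. In sections \ref{sec:n}--\ref{sec:tr} we prove that \eqref{boot} implies
\begin{equation}\label{improved}
\Theta(\tau)\les\ep .
\end{equation}

\subsection{Lower bound on the injectivity radius}\label{sec:inj}

The maximum principle and \eqref{max1} give $0<n\le1$. Let $X$ be tangent to the slices and Lie transported by $nL$. By \eqref{ricci},
$$\big|nL(|X|^2)\big|=2\big|\bg(\dd_X(nL),X)\big|\les|\sA|\,|X|^2 .$$
Since $\int_0^\tau|\sA|dt\le\kappa$ along each generator, we obtain
\begin{equation}\label{bilip}
|d\Phi_t(X)|=(1+O(\kappa))|X|\qquad\text{for }X\in T\Sigma_0,\ t\le\tau.
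\end{equation}
Together with {\bf I1}, this gives $g_{ij}=\delta_{ij}+O(\kappa)$ in the transported coordinates $(u,x')$ on $\Sit$. Thus section \ref{sec:calcS} applies, and the area element of $\ptu$ is comparable to $dx'$.

Let us check that \eqref{improved} closes the argument. By the qualitative assumptions, $d\Phi_t$ is Lipschitz in $t\in[0,1]$, uniformly on $\Sigma_0$. So by \eqref{bilip} there is $h>0$, independent of $\tau$, such that $d\Phi_t$ has a uniformly bounded inverse for $t\le\tau'=\min(\tau+h,1)$. By Hadamard's theorem, a smooth map of $\R^3$ to itself whose differential has a bounded inverse is a diffeomorphism. Hence $\tau'$ is regular. Up to time $\tau'$ the family $\sA$ is bounded, so $\Theta$ is continuous on $[0,\tau']$, and by \eqref{improved} it cannot reach $\kappa$. Thus \eqref{boot} holds at $\tau'$. Starting from $\tau=0$, we reach $\tau=1$ in finitely many steps. Every $\Phi_t$ is then a diffeomorphism, which is the first assertion of the theorem.

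\subsection{Estimates for $k$ and $n$ on $\Sit$}\label{sec:n}

The Codazzi equation bounds the curl of $k$ by $|\rr|$. The Hodge identity for symmetric traceless divergence free tensors \cite[Chapter 4]{ChKl} therefore gives
$$\int_{\Sit}\Big(|\nabla k|^2+3\Ric_{jl}k^{ij}k_i^l-\tfrac12(\mathrm{Tr}\,\Ric)|k|^2\Big)\les\norm{\rr}_2^2 .$$
Insert the Gauss equation from \eqref{max1}. As observed in \cite{break}, the quartic term is positive. Indeed, $\mathrm{Tr}(k^4)=\frac12|k|^4$ for a traceless symmetric $3\times3$ matrix, so this term equals $|k|^4$. Hence $\norm{\nabla k}_2^2+\norm{k}_4^4\les\ep^2+\ep\norm{k}_4^2$, and
\begin{equation}\label{kS}
\norm{\nabla k}_2+\norm{k}_4^2+\norm{R}_2\les\ep .
\end{equation}
By \eqref{max2} and $\nabla^ik_{ij}=0$, we have $\frac d{dt}\norm{k}_2^2=2\int_{\Sit} n\,k\cdot\Ric\les\ep\norm{k}_2$. Thus $\norm{k}_{H^1(\Sit)}\les\ep$.

We now apply Lemma \ref{lem:lap} three times. First, $|\Delta n|\le|k|^2$ gives $[n-1]\les\ep^2$. Second, commuting the lapse equation with $\nabla$ gives
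$$|\Delta\nabla n|\les\big(|\nabla k|+|k|^2+|R|\big)\big(|k|+|\nabla n|\big).$$
Hence $[\nabla n]\les\ep(\ep+[\nabla n])$, so $[\nabla n]\les\ep^2$. Third, \eqref{max1} and \eqref{max2} give
$$\Delta\dot n=|k|^2\dot n-4n\,k\cdot\nabla^2n+2n^2k\cdot\Ric-2k(\nabla n,\nabla n).$$
Taking $w=|k|$, we get $[\dot n]\les\ep(\ep[\dot n]+\ep)$. Altogether,
\begin{equation}\label{nS}
[n-1]+[\nabla n]+[\dot n]\les\ep^2 .
\end{equation}
Since $T(n)=n^{-1}\dot n$, this proves \eqref{estn} for $t\le\tau$.

\subsection{Estimates for $k$ on $\Hu$}\label{sec:kH}

Here $\Hu$ is restricted to $t\le\tau$. Let $\pi$ be the orthogonal projection on $T^\perp$. For any space-time vector $X$, put $\nabla_X=\pi\dd_X$. This is a metric connection on the bundle $T^\perp$, which extends the connection of the slices.

\begin{proposition}
For $F=k$ and $F=\fa$, we have
\begin{equation}\label{kH}
\norm{F}_{\tx{\infty}{2}}+\norm{F}_{\tx{\infty}{4}}+\sum_{X=e_1,e_2,L}\norm{\nabla_XF}_{L^2(\Hu)}\les\ep .
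\end{equation}
\end{proposition}

\begin{proof}
For $\fa$ this follows from \eqref{nS}, \eqref{trS} and the identity $\nabla_T\nabla n=n^{-1}\nabla\dot n+k(\nabla n)$. The first two norms of $k$ are bounded by \eqref{trS}. Consequently
$$W:=|\rr_{\mathcal H}|+|\nabla\fa|+|k|^2+|\fa|^2\quad\text{satisfies}\quad\norm{W}_{L^2(\Hu)}\les\ep .$$
Let $(X_1,X_2,X_3)=(e_1,e_2,L)$, so that the vectors $\pi X_i$ form the orthonormal frame $(e_1,e_2,N)$. Set
$$K_{ijl}=(\nabla_{X_i}k)(\pi X_j,\pi X_l),\qquad C_{ijl}=K_{ijl}-K_{jil}.$$

We first bound $C$. Regard $\pi$ and $\dd T=-k\circ\pi+n\,dt\otimes\fa$ as 1-forms with values in $T^\perp$. Their covariant exterior derivatives are
$$d^\nabla\pi=n\,dt\wedge\dd T=O(|k|),\qquad d^\nabla(\dd T)(X,Y)=\rr(X,Y)T .$$
Evaluate the second identity on $(X_i,X_j)$. The term $-k\circ\pi$ contributes $-C_{ijl}+O(|k|^2)$. In the term $n\,dt\otimes\fa$, the factors $n$ and $\fa$ are differentiated only along $e_1$ and $e_2$. Hence $|C|\les W$. Since $k$ is symmetric and traceless, we also have $K_{iil}=C_{ili}=O(W)$.

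Now consider the space-time 2-form
$$\Omega=\in_{pqr}k_{pl}\,\nabla k_{ql}\wedge\pi_r ,$$
where the indices refer to any oriented orthonormal frame of $T^\perp$ and $\in$ is the volume form. On $\Hu$, the Gauss equation shows that the curvature of $\nabla$ is $O(W)$. Therefore
$$d\Omega(X_1,X_2,X_3)=K_{iil}K_{jjl}-K_{ijl}K_{jil}+O\big(W|k|^2+|k|^2|K|\big).$$
As $|K|^2=\frac12|C|^2+K_{ijl}K_{jil}$, we deduce
\begin{equation}\label{K}
|K|^2=-d\Omega(X_1,X_2,X_3)+O\big(W^2+W|K|\big).
\end{equation}
On $\Sit$, the same computation gives $|d\Omega|\les|\nabla k|^2+|R||k|^2$. By Stokes' theorem on one side of $\ptu$ in $\Sit$, and by \eqref{kS}, we get $|\int_{\ptu}\Omega|\les\ep^2$. By Stokes' theorem on $\Hu$, it follows that $|\int_{\Hu}d\Omega|\les\ep^2$. Integrating \eqref{K} yields $\norm{K}_{L^2(\Hu)}\les\ep$.
\end{proof}

\subsection{The reduced system on $\Hu$}\label{sec:red}

The rest of the proof of \eqref{improved} takes place on a single $\Hu$. It uses only the flux in \eqref{curv}, the estimate \eqref{kH}, the $L^\infty$ bounds in \eqref{nS}, and {\bf I1}--{\bf I3} without the term $\norm{b-1}_{L^2}$.

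Replace $\bg$ by $\tau^{-2}\bg$ and $(t,u,x')$ by $\tau^{-1}(t,u,x')$. The $L^p$ norm, over an $m$-dimensional set, of a quantity involving $d$ derivatives of the metric is multiplied by $\tau^{d-m/p}$. We have $d\ge m/p$ in each of the bounds just listed, so they are preserved. The quantity $\Theta$ is invariant. Hence we may assume that
$$\tau=1,\qquad\norm{\sA}_{\xt{\infty}{2}}\le\kappa .$$

We identify tensors with their components in the transported frame of {\bf I2}. They become functions on $[0,1]\times\R^2$, and $n\nabb_L$ becomes $\pr_t$. Write
$$e_A=e_A^a\pr_a,\qquad e=(e_A^a),\qquad\Gamma_a=\bg(\dd_{\pr_a}e_1,e_2).$$
After changing the sign of $e_2$ if necessary, the matrix $e$ is within $O(\ep)$ of $SO(2)$ at $t=0$. By \eqref{comm}, $\pr_te=-n\chi e$. So $e$ stays within $O(\kappa)$ of $SO(2)$, and $\norm{\pr_te}_{\xt{\infty}{2}}\les\kappa$. When $e\in SO(2)$, the operator
$$\fd=e_1+ie_2$$
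is $2\pr_{\bar z}$ times a number of modulus one. Therefore Lemma \ref{lem:hodge} applies to $\fd$.

The letter $c$ denotes any polynomial in $n^{\pm1}$, $b^{\pm1}$ and the entries of $e^{\pm1}$. By \eqref{Lb}, \eqref{nS} and the above, $\norm{c}_{\cA}\les1$. The letter $\sQ$ denotes any sum of terms $c\sA\sB$ and $c\sA\Gamma$. Thus
\begin{equation}\label{Q}
\norm{\sQ}_{\xt{p}{2}}\les\kappa\norm{(\sB,\Gamma)}_{\xt{p}{\infty}},\qquad p=2,4 .
\end{equation}

\begin{lemma}
Let $\mu=bN(\trc)$. Then
\begin{align}
\bar\fd(\hch_{11}+i\hch_{12})&=c\,\pr'\trc+c\,\pr_t\sB+\sQ,\label{R1}\\
\fd(\kepb_1+i\kepb_2)&=c\,\pr_t\sB+\sQ,\label{R2}\\
\pr'\db&=c\,\pr_t\sB+\sQ,\label{R3}\\
\bar\fd(\zeta_1+i\zeta_2)&=c\mu+c\,\pr'\kepb+c\,\pr_t\sB+\sQ,\label{R4}\\
\pr_t(\pr'\trc,\mu)&=\sA\cdot\big(c\,\pr'\sG+c\mu+c\,\pr_t\sB+\sQ\big),\label{R5}\\
\pr_t(\Gamma+c\zeta)&=c\,\sG\sG.\label{R6}
\end{align}
\end{lemma}

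\begin{proof}
Up to terms $c\sG\Gamma$, the real and imaginary parts of the left-hand side of \eqref{R1} are the components of $\divb\hch$. Those of \eqref{R2} are the components of the traceless part of $2\sym\nabb\kepb$. Those of \eqref{R4} are $\divb\zeta$ and $\curlb\zeta$.

We obtain \eqref{R1} by eliminating $\beta$ between \eqref{Lzeta} and \eqref{codazzi}. Equation \eqref{R2} is the traceless part of \eqref{Lchib}. For \eqref{R3}, note that \eqref{Lb} gives
$$\pr_a(n\db)=-\pr_t\pr_a\log b=-\pr_t\big((e^{-1})^A_a(\zeta_A-\kep_A)\big).$$
In \eqref{R4}, the divergence is given by the trace of \eqref{Nchi}. The curl is $\curlb\zeta=\curlb\kepb$, because $\zeta-\kepb=\nabb\log(nb)$.

For \eqref{R5}, start from $\pr_t\trc=-n(|\chi|^2+\db\,\trc)$. Applying $\pr'$ gives the first equation. Applying $bN$ and using \eqref{comm} gives
\begin{align*}
\pr_t\mu={}&nb(\zeta+\kepb)\cdot\nabb\trc-nb\big(2\chi\cdot\nabb_N\chi+\trc\,N\db\big)\\
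&-n\db\mu-bN(n)\big(|\chi|^2+\db\,\trc\big),
\end{align*}
and we substitute \eqref{Nchi} and \eqref{Ndelta}.

Finally, $\dd_{\pr_t}e_A=-n\kepb_AL$ implies
$$\pr_t\Gamma_a=n\,\bg(\rr(L,\pr_a)e_1,e_2)-n\kepb_1\chi(\pr_a,e_2)+n\kepb_2\chi(\pr_a,e_1).$$
The curvature term is bilinear in $e^{-1}$ and $n\beta$, and $n\beta=-\pr_t\zeta+c\,\sG\sG$ by \eqref{Lzeta}. Since $\pr_te^{-1}=c\chi$, we obtain \eqref{R6}.
\end{proof}

The curvature does not appear in this system. We shall use the following consequence twice.

\begin{proposition}\label{prop:close}
Let $\cZ=L^2$ or $\cZ=\cX$. Assume that
\begin{equation}\label{hypZ}
\norm{\pr_t\sB}_{\cZ}+\norm{\sQ}_{\cZ}\les\ep,\qquad\Big\|\int_0^t\sA F\Big\|_{\cZ}\les\kappa\norm{F}_{\cZ}\ \text{ for all }F.
\end{equation}
Then $\norm{\pr'\sG}_{\cZ}+\norm{\mu}_{\cZ}\les\ep$.
\end{proposition}

\begin{proof}
Let $V=\norm{(\pr'\trc,\mu)}_{\cZ}$. Equations \eqref{R1}--\eqref{R4}, Lemma \ref{lem:hodge} and \eqref{Z1} give $\norm{\pr'\sG}_{\cZ}\les V+\ep$. The initial values of $\pr'\trc$ and $\mu$, viewed as functions independent of $t$, are $O(\ep)$ in $\cZ$ by {\bf I3} and \eqref{Z2}. Integrating \eqref{R5} therefore gives $V\les\ep+\kappa(V+\ep)$. Hence $V\les\ep$.
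\end{proof}

\subsection{Estimates in $H^1$}

We first bound $\pr_t\sB$. For $\chi$ and $\zeta$ we use \eqref{Lchi}, \eqref{Lzeta} and the flux. The other members of $\sB$ are linear in the components of $k$ and $\fa$. For these we use \eqref{kH}, noting that $\nabla_LN=\kepb$ and $\nabla_Le_A=-\kepb_AN$. Also, $\norm{\sB(0)}_{L^2}\les\ep$ by {\bf I3} and \eqref{kH}. We obtain
$$\norm{\sB}_{\xt{2}{\infty}}+\norm{\pr_t\sB}_{L^2}\les\ep+\norm{\sA\sB}_{L^2}\les\ep+\kappa\norm{\sB}_{\xt{2}{\infty}},$$
so the left-hand side is $O(\ep)$. Next, \eqref{R6} and {\bf I2} give
\begin{equation}\label{Gamma}
\norm{\Gamma}_{\xt{p}{\infty}}\les\ep+\norm{\sG}_{\xt{p}{\infty}},\qquad p=2,4.
\end{equation}
With $p=2$, \eqref{Gamma} and \eqref{Q} yield $\norm{\sQ}_{L^2}\les\ep$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big\|\int_0^t\sA F\Big\|_{\xt{2}{\infty}}\le\kappa\norm{F}_{L^2}.
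\end{equation}
Thus \eqref{hypZ} holds for $\cZ=L^2$, and Proposition \ref{prop:close} gives
\begin{equation}\label{GH1}
\norm{\sG}_{H^1}+\norm{\mu}_{L^2}\les\ep .
\end{equation}
By Lemma \ref{lem:emb} and \eqref{Gamma}, $\sG$ and $\Gamma$ are $O(\ep)$ in $\xt{4}{\infty}$. For $F=k$ or $\fa$, the derivatives $\pr'$ of the components of $F$ are bounded by
$$|\nabla_{e_1}F|+|\nabla_{e_2}F|+(|\chi|+|\eta|+|\Gamma|)|F|,$$
which is $O(\ep)$ in $L^2$ by \eqref{kH}. Using Lemma \ref{lem:emb} and \eqref{Q} again, we conclude that
\begin{equation}\label{BH1}
\norm{\sB}_{H^1}+\norm{(\sB,\Gamma)}_{\xt{p}{\infty}}+\norm{\sQ}_{\xt{p}{2}}\les\ep,\qquad p=2,4 .
\end{equation}

\subsection{Trace norm bounds}\label{sec:tr}

By \eqref{BH1} and \eqref{Z2}, the first condition in \eqref{hypZ} holds for $\cZ=\cX$. The second follows from \eqref{bil}, because $\norm{\sA}_{H^1}+\norm{\sA}_{\xt{\infty}{2}}\les\kappa$ and $L^{2,1}_{x'}L^\infty_t\subset\cX$. Proposition \ref{prop:close} gives $\norm{\pr'\sG}_{\cX}\les\ep$. Then \eqref{trace} yields
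\begin{equation}\label{Gtrace}
\norm{(\chi,\zeta,\kepb,\db)}_{\xt{\infty}{2}}\les\ep .
\end{equation}
Since $|\fa|\les\ep$, this proves \eqref{improved}. By section \ref{sec:inj}, \eqref{boot} holds with $\tau=1$. All the estimates above, and in particular \eqref{estn}, are therefore valid on $[0,1]$ without rescaling.

\subsection{Remaining estimates}

Covariant derivatives $\nabb\sB$ differ from $c\,\pr'\sB$ by terms $c\Gamma\sB$. So \eqref{BH1} gives $\no(\sB)\les\ep$. Together with \eqref{BH1} and \eqref{Gtrace}, this bounds all the $\no$ norms and mixed norms in \eqref{estk}, \eqref{esthch} and \eqref{estzeta}. For the other terms we write $\lb=L-2N$.

\paragraph{Estimates for $\delta$, $\kep$ and $\hch$.} Since $k$ is divergence free, $(\nabla_Nk)(N)=-\sum_A(\nabla_{e_A}k)(e_A)$. Using $k(N)=\delta N+\kep$ and $\nabla_NN=-\nabb\log b$, we get
$$|N\delta|+|\nabb_N\kep|\les|\nabla_{e_1}k|+|\nabla_{e_2}k|+|\sA||\sB|,$$
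which is $O(\ep)$ in $L^2$. So is $\nabb_N\chi$, by \eqref{Nchi}. This completes \eqref{estk} and \eqref{esthch}.

\paragraph{Estimates for $\trc$.} Integrating the equation for $\trc$ in \eqref{Lchi} and using \eqref{Gtrace} gives $|\trc|\les\ep$. Integrating \eqref{R5} and using \eqref{CS}--\eqref{BH1} gives $\norm{(\pr'\trc,\mu)}_{\xt{2}{\infty}}\les\ep$. Finally, $\lb\trc=L\trc-2b^{-1}\mu$, and
$$\norm{L\trc}_{\xt{2}{\infty}}\les\norm{\sG}^2_{\xt{4}{\infty}}\les\ep^2 .$$
This proves \eqref{esttrc}.

\paragraph{Estimates for $b$.} Integrating \eqref{Lb} bounds $b-1$ in $L^\infty$ and in $L^2$. Since $Lb=-b\db$ and $\nabb b=b(\zeta-\kep)$, it follows from \eqref{BH1} that
$$\noo(b-1)+\norm{Lb}_{\xt{2}{\infty}}+\norm{Lb}_{\xt{4}{\infty}}\les\ep .$$
It remains to bound $N(b)=bN(\log b)$. By \eqref{Lb}, \eqref{comm} and \eqref{Ndelta},
$$\pr_tN(b)=-bN(n\db)+nb(\zeta+\kepb)\cdot\nabb\log b=c\,\pr'\kepb+\sQ .$$
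By \eqref{R2}, Lemma \ref{lem:hodge}, Lemma \ref{lem:Z} and \eqref{BH1}, the right-hand side is $O(\ep)$ both in $L^2$ and in $\cY$. Integrating in $t$ and using {\bf I3}, we obtain
$$\norm{N(b)}_{\xt{2}{\infty}}+\norm{N(b)}_{\tx{\infty}{4}}\les\ep .$$
This proves \eqref{estb}, and the proof of Theorem \ref{th:main} is complete. \qed

\appendix

\section{Appendix to section \ref{sec:ass}}

We check {\bf I1}--{\bf I3} for the initial phase $u(0,\cdot,\omega)$, $\omega\in\mathbb S^2$, of \cite{param1}, whose choice is part of the hypotheses of \cite[Theorem 2.18]{param3}. Everything here takes place on $\Sigma_0$. The function $b$ is called $a$ in \cite{param1}. The construction has the following properties; see \cite[sections 2.5--2.7]{param1}, and the initial bounds recalled in \cite[sections 2.6.2 and 4.2.1, and the proof of Lemma 8.3]{param3}.
\begin{enumerate}
\item[(i)] The equation which defines the phase is $\trc=1-b$. (Outside the compact set where the data are rough, all quantities are smooth and small; see \cite[section 2.1]{param1} and \cite[Remark 2.14]{param3}.)
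\item[(ii)] The functions $(u,\po u)$ are global coordinates on $\Sigma_0$, and the two vector fields $\po N$, which are tangent to $\pou$, have Gram matrix $I+O(\ep)$.
\item[(iii)] We have
\begin{gather*}
\norm{(b-1,\po b,\trc)}_{L^\infty(\Sigma_0)}+\norm{\nabla\po\theta}_{L^2(\Sigma_0)}\les\ep,\\
\norm{(b-1,\nabla b,\nabla\po N)}_{L^2(\pou)}+\norm{\nabla b}_{L^4(\pou)}\les\ep .
\end{gather*}
\end{enumerate}
Take $x'=\po u$. Since $\nabla u=-b^{-1}N$ and $\nabla\po u=-b^{-1}\po N+b^{-2}(\po b)N$, the gradients of the coordinates have Gram matrix $I+O(\ep)$. This is {\bf I1}.

Next, differentiate in $\omega$ the identity $\nabla_XN=\theta(X)-g(N,X)\nabb\log b$, where $\theta(N)=0$. For $X$ tangent to $\pou$, we find
$$\nabla_X\po N=(\po\theta)(X)-g(\po N,X)\nabb\log b .$$
By (iii) and \eqref{trS}, the tangential derivatives of $\po N$ are $O(\ep)$ in $L^2\cap L^4(\pou)$. The Gram--Schmidt process applied to $\po N$ gives {\bf I2}.

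Finally, $\theta(X,\po N)=-g(N,\nabla_X\po N)$, so that $\norm{\theta}_{L^2(\pou)}\les\ep$. The bounds for $\nabla\trc$ follow from (i) and those for $\nabla b$. This gives {\bf I3}.

\end{document}
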